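# Determinant Formula and Polynomiality for the Two-Dimensional and Higher Order Toda Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a determinant formula for the general solution of the two-dimensional Toda equation, and show that no other bilinear differential recurrence of the same shape has the Laurent property. Polynomiality of the $\tau$ functions is then extended to Toda type equations of every even order, and the resulting polynomials are proved to be irreducible. An application to recurrences of Umemura type is included.

## 1. Introduction

In [5], Kajiwara, Masuda, Noumi, Ohta and Yamada studied the Toda equation with arbitrary initial data,

$$\tau_{n+1}\tau_{n-1}=\tau_n^2\big((\log\tau_n)''+\varphi\psi\big),\qquad \tau_{-1}=\psi,\quad \tau_0=1,\quad \tau_1=\varphi. \tag{1.1}$$

They expressed $\tau_n$ as a Hankel determinant of size $|n|$. Consequently $\tau_n$ is a polynomial in $\varphi$, $\psi$ and their derivatives, although each step of (1.1) requires a division. This settled a conjecture of Umemura on the Painlevé $\tau$ functions (cf. [12]).

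The formula has since been explained through the auxiliary linear problem [6] and carried over to noncommutative rings [10]. For special initial data, a direct algebraic proof of polynomiality is given in [4]. These works concern the second order equation in one variable. In two variables, Darboux's determinant formula (see [9], and [2] for a noncommutative version) requires $\psi=0$, while general solutions of the hierarchy [11] are described by infinite determinants.

For difference equations, such exact divisions are known as the Laurent phenomenon [3]. The recurrences $\sigma_{n+1}\sigma_{n-1}=P(\sigma_n)$ with this property were classified by Speyer and Musiker (see [1]). Non-integrable difference analogues of the Toda equation with irreducible Laurent iterates are constructed in [7]. Those results do not cover recurrences containing derivatives.

In this paper we extend both conclusions of [5] for (1.1). The determinant formula extends to two variables. Among all homogeneous differential recurrences $\sigma_{n+1}\sigma_{n-1}=P[\sigma_n]$, the two-dimensional Toda equation is the only one whose iterates are Laurent polynomials of subexponential degree. Polynomiality goes much further: it holds for

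$$\tau_{n+1}\tau_{n-1}=\tau_n^{d}\big(L\log\tau_n+e_n\varphi\psi\big),$$

where the $e_n$ are explicit integers and $L$ belongs to either of two families of operators of arbitrary even order $d$. Equation (1.1) is the case $L=\partial^2$. Our main tool is a finite necessary and sufficient criterion for the Laurent property of a differential recurrence.

## 2. Determinant formula and polynomiality

Let $\partial_1,\dots,\partial_m$ be commuting derivations. We write $\mathbb C\{x\}$ for the polynomial ring in the symbols $x_\alpha=\partial^\alpha x$. We first consider the two-dimensional Toda equation

$$\tau_n\,\partial_1\partial_2\tau_n-\partial_1\tau_n\,\partial_2\tau_n=\tau_{n+1}\tau_{n-1}-\varphi\psi\,\tau_n^2, \tag{2.1}$$

$$\tau_{-1}=\psi,\qquad \tau_0=1,\qquad \tau_1=\varphi. \tag{2.2}$$

**Theorem 2.1.** *For $0\le k<i$ put*

$$N_{ik}=\sum_{r=k}^{i-1}\binom rk\,\partial_1^{\,r-k}\big(\psi\,\partial_1^{\,i-1-r}\varphi\big).$$

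*Define $a_{ij}$ for $i,j\ge0$ by*

$$a_{i0}=\partial_1^{\,i}\varphi,\qquad a_{i,j+1}=\partial_2a_{ij}+\sum_{k=0}^{i-1}N_{ik}a_{kj}, \tag{2.3}$$

*and define $b_{ij}$ by interchanging $\varphi$ and $\psi$. Then (2.1) and (2.2) are solved by*

$$\tau_0=1,\qquad \tau_n=\det(a_{ij})_{0\le i,j<n},\qquad \tau_{-n}=\det(b_{ij})_{0\le i,j<n}\qquad(n>0).$$

**Remark 2.2.**

1. For $\partial_1=\partial_2$ we obtain the $\tau_n$ of [5], although from a different matrix.
2. For $\psi=0$ we obtain Darboux's determinant $\det(\partial_1^i\partial_2^j\varphi)$.

We next raise the order of the equation.

**Theorem 2.3.** *Let $L\neq0$ be an operator of one of the following types, where $M_1,M_2\in\mathbb C[z]$:*

- **(I)** *$L=M_1(\partial_1)+M_2(\partial_2)$, with $M_1,M_2$ even and without constant term;*
- **(II)** *$L=M_1(\partial_1)\,\partial_2+M_2(\partial_2)\,\partial_1$, with $M_1,M_2$ odd.*

*Let $d$ be its order, and define integers $e_n$ by $e_0=1$, $e_{\pm1}=d/2$ and $e_{n+1}+e_{n-1}=d\,e_n$. For differential indeterminates $\varphi,\psi$, define $\tau_n$ by (2.2) and*

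$$\tau_{n+1}\tau_{n-1}=\tau_n^{d}\big(L\log\tau_n+e_n\varphi\psi\big). \tag{2.4}$$

*Then $\tau_n\in\mathbb C\{\varphi,\psi\}$ for all $n\in\mathbb Z$. The $\tau_n$ with $n\ne0$ are irreducible and pairwise coprime. If $L$ has integer coefficients, and those of its principal part have no common divisor, then $\tau_n\in\mathbb Z\{\varphi,\psi\}$.*

**Remark 2.4.**

1. For $d=2$ we have $e_n=1$. Thus (1.1) and (2.1) are special cases, and their $\tau$ functions are irreducible.
2. The first higher case is $L=\partial^4$. Here $e_0,e_1,e_2,e_3,\dots=1,2,7,26,\dots$, and the equation reads
$$\tau_{n+1}\tau_{n-1}=\tau_n^3\tau_n''''-4\tau_n^2\tau_n'\tau_n'''-3\tau_n^2\tau_n''^{\,2}+12\tau_n\tau_n'^{\,2}\tau_n''-6\tau_n'^{\,4}+e_n\varphi\psi\,\tau_n^4.$$

Now let $0\ne P\in\mathbb C\{x\}$ be arbitrary, and consider

$$\sigma_{n+1}\sigma_{n-1}=P[\sigma_n], \tag{2.5}$$

where $\sigma_0,\sigma_1$ are differential indeterminates. Each step is invertible, so any two consecutive terms are again differential indeterminates. The ring

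$$R_n=\mathbb C\{\sigma_n,\sigma_{n+1}\}[\sigma_n^{-1},\sigma_{n+1}^{-1}]$$

is a unique factorization domain closed under the derivations. We say that $P$ has the *Laurent property* if $\sigma_n\in R_0$ for all $n$. We shall freely use the invariance of (2.5) under shifts and reflections of $n$.

**Theorem 2.5.** *Let $P$ be irreducible and of order $d\ge1$. The following are equivalent.*

- **(a)** *$P$ has the Laurent property.*
- **(b)** *$\sigma_4\in R_0$.*
- **(c)** *$P[P[x]/y]$ lies in the ordinary ideal of $\mathbb C\{x,y\}[y^{-1}]$ generated by $x$ and $P[y]$.*

*In that case the $\sigma_n$ with $n\ne0,1$ are irreducible and pairwise coprime in $R_0$.*

**Theorem 2.6.** *Let $P$ be homogeneous of degree one or two, and of positive order. Then $P$ has the Laurent property if and only if*

$$P=x\,\delta_1\delta_2x-\delta_1x\,\delta_2x+cx^2,$$

*where $c\in\mathbb C$ and $\delta_1,\delta_2$ are nonzero linear combinations of $\partial_1,\dots,\partial_m$.*

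**Remark 2.7.** If $P$ is homogeneous of degree $\nu$, then $\sigma_n$ is homogeneous in $\sigma_1$ and its derivatives, of degree $\mu_n$ given by

$$\mu_0=0,\qquad \mu_1=1,\qquad \mu_{n+1}=\nu\mu_n-\mu_{n-1}. \tag{2.6}$$

For $\nu\ge3$ this grows exponentially. It rules out any determinant formula in which the size and the degrees of the entries grow polynomially in $n$. Hence Theorem 2.1 covers every homogeneous recurrence (2.5) of positive order that admits such a formula with Laurent polynomial entries.

We prove Theorems 2.1, 2.5 and 2.3 in this order. The verification of the criterion for types (I) and (II), and the proof of Theorem 2.6, are given in Section 4.

As in [5], Theorem 2.1 is deduced from Jacobi's identity. The required input is a counterpart of (2.3) for $\partial_1$.

**Lemma 2.8.** *There are $K_{jl}$ for $0\le l<j$, independent of $i$, such that $K_{j,j-1}=\varphi\psi$ and*

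$$\partial_1a_{ij}=a_{i+1,j}-\sum_{l<j}K_{jl}\,a_{il}. \tag{2.7}$$

*Proof of Theorem 2.1.* The equation for $n=0$ is immediate, and by symmetry we may assume $n>0$. Let $\Delta(I,J)$ be the minor of $(a_{ij})$ with rows $I$ and columns $J$. Put $I=(0,\dots,n-1)$ and $J=(0,\dots,n-2,n)$, so that $\tau_n=\Delta(I,I)$.

The sums in (2.3) and (2.7) add earlier rows to a row, or earlier columns to a column. They do not contribute to the first derivatives of $\tau_n$. Therefore

$$\partial_1\tau_n=\Delta(J,I),\qquad \partial_2\tau_n=\Delta(I,J).$$

When we apply $\partial_1$ to $\Delta(I,J)$, the only surviving term of the sums replaces column $n$ by $-K_{n,n-1}$ times column $n-1$. Thus

$$\partial_1\partial_2\tau_n=\Delta(J,J)-\varphi\psi\,\tau_n.$$

Jacobi's identity $\Delta(I,I)\Delta(J,J)-\Delta(I,J)\Delta(J,I)=\tau_{n+1}\tau_{n-1}$ is now (2.1). ∎

*Proof of Lemma 2.8.* Set $N_{ik}=0$ unless $0\le k<i$. Pascal's rule gives

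$$N_{i+1,k}=\partial_1N_{ik}+N_{i,k-1}+\delta_{k0}\,\psi\,a_{i0}.$$

On sequences $v=(v_i)_{i\ge0}$ define

$$(\nabla v)_i=\partial_2v_i+\sum_kN_{ik}v_k,\qquad (Dv)_i=\partial_1v_i-v_{i+1}.$$

The columns $\mathbf a_j=(a_{ij})_i$ satisfy $\mathbf a_{j+1}=\nabla\mathbf a_j$ and $D\mathbf a_0=0$. We also have

$$(D\nabla v-\nabla Dv)_i=\sum_k\big(\partial_1N_{ik}-N_{i+1,k}+N_{i,k-1}\big)v_k=-\psi\,v_0\,a_{i0}.$$

Hence $D\mathbf a_{j+1}=\nabla D\mathbf a_j-\psi a_{0j}\mathbf a_0$, and in particular $D\mathbf a_1=-\varphi\psi\,\mathbf a_0$. Since $\nabla(f\mathbf a_l)=(\partial_2f)\mathbf a_l+f\mathbf a_{l+1}$, induction on $j$ gives (2.7) with $K_{j,j-1}=\varphi\psi$. ∎

We turn to Theorem 2.5. We evaluate differential polynomials on formal power series in $t=(t_1,\dots,t_m)$, with $\partial_i=\partial/\partial t_i$. Call a series $x$ *admissible* if $x(0)=0$ and $P[x](0)\neq0$. Such series exist because $x\nmid P$.

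Let $V$ be the irreducible variety of $d$-jets at $0$ of series $y$ with $y(0)\ne0$ and $P[y](0)=0$. The ideal in (c) is prime and does not contain $P[x]$. By the Nullstellensatz, (c) is therefore equivalent to

- **(c′)** *$P[P[x]/y](0)=0$ for every admissible $x$ and every $y$ whose $d$-jet lies in $V$.*

We write

$$S(\xi)=\sum_{|\alpha|=d}\frac{\partial P}{\partial x_\alpha}\,\xi^\alpha$$

for the symbol of $P$. Since $P$ is irreducible, $S\neq0$ on a dense open subset $V^\circ$ of $V$.

**Lemma 2.9.** *For $\eta\in V^\circ$ and any series $f$ with $f(0)=0$, there is a series $y$ with $d$-jet $\eta$ and $P[y]=f$.*

*Proof.* Add to $y$ a form $\phi$ of degree $d+k$, where $k\ge1$. This changes $P[y]$ by $S(\partial)\phi$ plus terms of degree greater than $k$, with $S$ evaluated at $\eta$. The operator $S(\partial)$ maps forms of degree $d+k$ onto forms of degree $k$, because its transpose is multiplication by $S$. We can therefore solve degree by degree. ∎

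**Lemma 2.10.** *For $n\ge2$, $\sigma_n$ has order $(n-1)d$ in $\sigma_1$ and order $(n-2)d$ in $\sigma_0$.*

*Proof.* Let $\mathcal L_n=\sum_\alpha \frac{\partial\sigma_n}{\partial(\partial^\alpha\sigma_1)}\partial^\alpha$ be the linearization of $\sigma_n$ with respect to $\sigma_1$. Then $\mathcal L_0=0$, $\mathcal L_1=1$, and

$$\sigma_{n-1}\mathcal L_{n+1}+\sigma_{n+1}\mathcal L_{n-1}=\Big(\sum_\alpha \frac{\partial P}{\partial x_\alpha}[\sigma_n]\,\partial^\alpha\Big)\circ\mathcal L_n.$$

The operator in parentheses has order exactly $d$, so the order of $\mathcal L_n$ rises by $d$ at each step. For $\sigma_0$ the same argument starts from $\mathcal L_1=0$ and $\mathcal L_2=-\sigma_2/\sigma_0$. ∎

The units of $R_0$ involve no derivatives. So Lemma 2.10 and its reflection show that the $\sigma_n$ with $n\ne0,1$ are not units, and that no two of them differ by a unit factor.

*Proof of Theorem 2.5.* Clearly (a) implies (b).

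Assume (b). Take an admissible $x$ and $\eta\in V^\circ$, and solve $P[y]=x$ by Lemma 2.9. The initial data $\sigma_0=1$, $\sigma_1=y$ give $\sigma_2=x$ and $\sigma_3=P[x]/y$. Hence $P[P[x]/y]=x\sigma_4$ vanishes at $0$. Its value at $0$ depends on $y$ only through $\eta$, so (c′) follows by density.

Assume (c), and write

$$P[P[x]/y]=A\,P[y]+x\,B,$$

where $A$ and $B$ involve only the $d$-jet of $y$ and derivatives of $x$. The element $\sigma_2=P[\sigma_1]/\sigma_0$ is prime in $R_0$, and $\sigma_3=P[\sigma_2]/\sigma_1$ lies in $R_0$. Substituting $x=\sigma_2$ and $y=\sigma_1$ gives

$$\sigma_4=A\sigma_0+B\in R_0.$$

We claim that $\sigma_2$ divides neither $\sigma_3$ nor $\sigma_4$. Fix an admissible $x$ and $\eta\in V^\circ$. The substitution $y\mapsto P[x]/y$ induces an automorphism of the ring $\mathbb C[y_\alpha:|\alpha|\le d][y^{-1}]$ of functions of the jet at $0$. It carries the irreducible element $P[y]$ to $A\,P[y]$. Hence $A$ is a unit of this ring, and is nonzero at $\eta$.

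For $c\in\mathbb C^\times$, solve $P[y]=cx$ with jet $\eta$, and take $\sigma_0=c$, $\sigma_1=y$. Then $\sigma_2(0)=0$, $\sigma_3(0)\ne0$ and $\sigma_4(0)=cA+B$. The values of $A$ and $B$ do not depend on $c$, so $\sigma_4(0)\neq0$ for a suitable $c$. This proves the claim.

We now use the coprimality induction familiar from [3]. Let $n\ge5$. By induction and shifting, $\sigma_n\in R_1\cap R_3$. Therefore

$$\sigma_n\in R_0[\sigma_2^{-1}]\cap R_0[(\sigma_3\sigma_4)^{-1}]=R_0.$$

Negative $n$ follow by reflection, and (a) is proved.

For irreducibility we use localization, as in [8]. Let $n\geq3$. By induction, $\sigma_n$ is prime in $R_1$. Since $R_1[\sigma_0^{-1}]=R_0[\sigma_2^{-1}]$, and $\sigma_n$ is not a unit of $R_0$, it suffices to show that $\sigma_2\nmid\sigma_n$ in $R_0$. This has been done for $n=3,4$.

Suppose that $n\ge5$ and $\sigma_2\mid\sigma_n$ in $R_0$. We have

$$R_0[(\sigma_3\sigma_4)^{-1}]=R_3[(\sigma_0\sigma_1)^{-1}].$$

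By the reflection $n\mapsto4-n$, the element $\sigma_2$ is a prime of $R_3$ which does not divide $\sigma_0\sigma_1$. It follows that $\sigma_2\mid\sigma_n$ in $R_3$. But $\sigma_n$ is prime in $R_3$ by induction, and by Lemma 2.10 it is not a unit multiple of $\sigma_2$ there. This is a contradiction. Pairwise coprimality also follows from Lemma 2.10. ∎

To pass from Laurent polynomials to polynomials, we need one more observation.

**Lemma 2.11.** *Let $L\ne0$ have constant coefficients and satisfy $L1=0$. Then $x$ and all $\partial^\alpha L\log x$ are algebraically independent, and $\mathbb C\{x\}[x^{-1}]$ is a polynomial ring over $\mathbb C\{L\log x\}[x^{\pm1}]$.*

*Proof.* Let $E$ run over any basis of the constant coefficient operators that annihilate $1$. The elements $E\log x$ freely generate $\mathbb C\{x\}[x^{-1}]$ over $\mathbb C[x^{\pm1}]$. Choose a basis containing all $\partial^\alpha L$. ∎

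*Proof of Theorem 2.3.* Put $P=x^dL\log x$. We show in Sections 4.1–4.3 that $P$ is irreducible and has the Laurent property. Set

$$\tau_n=\sigma_0^{-e_n}\sigma_n,\qquad \varphi=\tau_1,\qquad \psi=\tau_{-1}.$$

Then $\varphi\psi=L\log\sigma_0$, and (2.5) becomes (2.4).

Put $\mathcal A=\mathbb C\{\varphi,\psi\}$. By Lemma 2.11, $\varphi$ and $\psi$ are differential indeterminates, and $R_0$ is a polynomial ring over $\mathcal A[\varphi^{-1}][\sigma_0^{\pm1}]$. By (2.4), $\tau_n$ lies in the fraction field of $\mathcal A$. Since it also lies in $R_0$, we obtain $\tau_n\in\mathcal A[\varphi^{-1}]$. Reflection gives $\tau_n\in\mathcal A[\psi^{-1}]$. Hence $\tau_n\in\mathcal A$.

Let $|n|\ge2$. By Theorem 2.5, $\tau_n$ is prime in $\mathcal A[\varphi^{-1}]$ and is not a unit multiple of $\psi$ there. So $\psi\nmid\tau_n$ in $\mathcal A$, and by reflection $\varphi\nmid\tau_n$. Thus $\tau_n$ is irreducible in $\mathcal A$. Pairwise coprimality follows from the same theorem.

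Finally, assume the integrality hypothesis, and let $\mathcal L_n$ be the linearization of $\tau_n$ with respect to $\varphi$. We show by induction on $n\ge1$ that $\tau_n$ is integral and that $\mathcal L_n$ has order exactly $(n-1)d$ modulo every prime $p$. These statements make $\tau_n$ primitive.

The right side of (2.4) is integral and $\tau_{n-1}$ is primitive, so $\tau_{n+1}$ is integral by Gauss's lemma. Let $g$ be the principal symbol of $L$. Linearizing (2.4) modulo $p$ gives

$$\tau_{n-1}\mathcal L_{n+1}=\tau_n^{d-1}g(\partial)\circ\mathcal L_n+(\text{operators of order less than }nd).$$

Since $g\not\equiv0 \pmod p$, the induction closes. Negative $n$ follow by symmetry. ∎

## 3. Application to recurrences of Umemura type

The recurrence in Umemura's conjecture has an analogue of every even order.

**Theorem 3.1.** *Let $L$ and $d$ be as in Theorem 2.3, and let $\mu_n$ be given by (2.6) with $\nu=d$. For differential indeterminates $u,v$, define $T_n$ by $T_0=T_1=1$ and*

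$$T_{n+1}T_{n-1}=T_n^d\big(L\log T_n+\mu_nv-\mu_{n-1}u\big). \tag{3.1}$$

*Then $T_n\in\mathbb C\{u,v\}$ for all $n\in\mathbb Z$.*

*Proof.* Take $P=x^dL\log x$, and put

$$u=L\log\sigma_0,\qquad v=L\log\sigma_1,\qquad T_n=\sigma_n\,\sigma_0^{\mu_{n-1}}\sigma_1^{-\mu_n}.$$

Then (2.5) becomes (3.1). So $T_n$ lies both in $R_0$ and in the fraction field of $\mathbb C\{u,v\}$. By Lemma 2.11, $R_0$ is a polynomial ring over $\mathbb C\{u,v\}[\sigma_0^{\pm1},\sigma_1^{\pm1}]$. The intersection is therefore $\mathbb C\{u,v\}$. ∎

Let $\delta$ be the derivation of $\mathbb C[q,p,t]$ defined by a Painlevé Hamiltonian system, as in [5], or by any other polynomial vector field. Let $L$ be a nonzero even polynomial in $\delta$ without constant term. Theorem 3.1 gives a solution of (3.1) in $\mathbb C[q,p,t]$ for all $u,v\in\mathbb C[q,p,t]$. For $L=\delta^2$ we have $\mu_n=n$, and this contains the polynomiality theorem for the Painlevé $\tau$ functions proved in [5].

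For $u=v=t$ and $L=\partial_t^2$, the $T_n$ are rescaled Yablonskii–Vorob'ev polynomials. For $L=\partial_t^4$ the sequence begins

$$T_2=t,\qquad T_3=3(t^5-2),$$

$$T_4=81\,(11t^{20}-118t^{15}-2856t^{10}-8512t^5-784).$$

## 4. Derivation of the Toda type equations from the criterion

### 4.1. A local formula

Let $L$ be any constant coefficient operator of order $d\ge1$ with $L1=0$, and let $g$ be its principal symbol. Put

$$w_x=x^dL\log x,\qquad P=w_x+cx^d\quad(c\in\mathbb C).$$

Choose $\alpha$ with $|\alpha|=d$ such that $\xi^\alpha$ occurs in $g$. Then $P$ has degree one in $x_\alpha$, with coefficient a constant multiple of $x^{d-1}$. When $x(0)=0$ we have

$$w_x(0)=(-1)^{d-1}(d-1)!\,g(\operatorname{grad}x(0)).$$

In particular $x\nmid P$, so $P$ is irreducible. For admissible $x$ we define

$$\kappa(x)=(L\log w_x)(0).$$

For any series $\rho$,

$$\big(L\log(w_x+x^d\rho)\big)(0)=\kappa(x)-(-1)^d\,d\,\rho(0). \tag{4.1}$$

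Indeed, the logarithm equals $\log w_x+x^d\rho/w_x$ up to terms of degree at least $2d$. Moreover $L(x^df)(0)=d!\,g(\operatorname{grad}x(0))f(0)$ for any series $f$.

Since $w_{xe^f}=e^{d\cdot f}(w_x+x^dLf)$, formula (4.1) gives

$$\kappa(xe^f)=\kappa(x)+\big(1-(-1)^d\big)\,d\,(Lf)(0). \tag{4.2}$$

**Proposition 4.1.** *The polynomial $P=x^d(L\log x+c)$ has the Laurent property if and only if $d$ is even and $\kappa(x)=(d-2)c$ for all admissible $x$.*

*Proof.* The variety $V$ is defined by $(L\log y)(0)=-c$. So (c′) says that $(L\log P[x])(0)=-2c$ for all admissible $x$. By (4.1), this reads $\kappa(x)=\big((-1)^dd-2\big)c$. By (4.2), $\kappa$ cannot be constant when $d$ is odd. ∎

**Remark 4.2.**

1. In one variable, every admissible $x$ has the form $te^f$. So for *every* $L$ of even order $d\ge4$, exactly one value of $c$ gives the Laurent property, namely $c=\kappa(t)/(d-2)$. For odd order no value does.
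2. In two variables, even order is not sufficient. For $L=\partial_1^2\partial_2^2$, a linear admissible $x$ gives $\kappa=0$. On the other hand, $x=1-t_1t_2$ expanded at $(1,1)$ gives $w_x=-2(1+2t_1t_2)$ and $\kappa=8/27$.

### 4.2. Operators of type (I)

For both types we must show that $\kappa=0$. We may take $m=2$. Write $L=L_1+L_2$ for the two summands in Theorem 2.3.

Since $\kappa$ is a rational function of the jet of $x$, we may assume $\partial_1x(0)\,\partial_2x(0)\neq0$. The curve $x=0$ is then given by $t_1=h(t_2)$, and also by $t_2=k(t_1)$, where $h$ and $k$ are mutually inverse series. Write

$$x=s_1e^{f_1}=s_2e^{f_2},\qquad s_1=t_1-h(t_2),\qquad s_2=t_2-k(t_1).$$

Then $L\log x=Z+\rho$, where

$$Z=L_1\log s_1+L_2\log s_2,\qquad \rho=L_1f_1+L_2f_2.$$

The series $x^dZ=w_x-x^d\rho$ is invertible, and (4.1) gives $(L\log(x^dZ))(0)=\kappa(x)+d\,\rho(0)$. We also have

$$L\log(x^dZ)=L_1\log(s_1^dZ)+L_2\log(s_2^dZ)+d\,\rho.$$

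Consequently

$$\kappa(x)=\big(L_1\log(s_1^dZ)\big)(0)+\big(L_2\log(s_2^dZ)\big)(0). \tag{4.3}$$

Let $(a,b)$ be a variable point of the curve, so that $a=h(b)$ and $b=k(a)$. Both $a$ and $b$ are local parameters, and the residue of a differential does not depend on which one is used. On the two coordinate axes we have

$$(s_1,s_2)=(a,-b)\ \text{ at }t=(a,0),\qquad (s_1,s_2)=(-a,b)\ \text{ at }t=(0,b). \tag{4.4}$$

Now let $L$ be of type (I), and write $M_i(z)=\sum_jm_{ij}z^j$. The functions

$$\lambda_i(z)=\sum_jm_{ij}(j-1)!\,z^{-j}$$

are even and have no constant term. They satisfy

$$L_i\log s_i=-\lambda_i(s_i),\qquad (M_i(\partial_z)\phi)(0)=\operatorname{Res}\lambda_i\,\mathrm d\phi$$

for any series $\phi(z)$. By (4.4) and evenness, $Z$ restricts on *both* axes to $-\Lambda$, where $\Lambda=\lambda_1(a)+\lambda_2(b)$. Hence (4.3) becomes

$$\kappa(x)=\operatorname{Res}\lambda_1(a)\,\mathrm d\log(a^d\Lambda)+\operatorname{Res}\lambda_2(b)\,\mathrm d\log(b^d\Lambda)=\operatorname{Res}\Lambda\,\mathrm d\log\Lambda=\operatorname{Res}\mathrm d\Lambda=0.$$

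### 4.3. Operators of type (II)

This time put

$$\lambda_i(z)=\sum_jm_{ij}\,j!\,z^{-j-1}.$$

These functions are again even and have no constant term. We have

$$Z=h'(t_2)\lambda_1(s_1)+k'(t_1)\lambda_2(s_2),\qquad (M_i(\partial_z)\phi)(0)=\operatorname{Res}\lambda_i\phi\,\mathrm dz.$$

The factors $s_i^d$ in (4.3) contribute multiples of $\operatorname{Res}\lambda_i\,\mathrm dz/z=0$. Therefore

$$\kappa(x)=\operatorname{Res}\lambda_1(a)\frac{\partial_2Z}{Z}(a,0)\,\mathrm da+\operatorname{Res}\lambda_2(b)\frac{\partial_1Z}{Z}(0,b)\,\mathrm db.$$

Put $h_1=h'(0)$ and $h_2=h''(0)$, so that $k'(0)=1/h_1$ and $k''(0)=-h_2/h_1^3$. Introduce the differentials

$$\omega_1=h_1\lambda_1(a)\,\mathrm da,\qquad \omega_2=\lambda_2(b)\,\mathrm db,\qquad \Theta=\mathrm d\big(h_1^2\lambda_1(a)+\lambda_2(b)\big).$$

All three have residue zero. Using (4.4), the parity of $\lambda_i$, and the relations $k'(a)\,\mathrm da=\mathrm db$ and $h'(b)\,\mathrm db=\mathrm da$, we find

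$$Z(a,0)\,\mathrm da=\omega_1+\omega_2,\qquad \partial_2Z(a,0)\,\mathrm da=\frac{h_2}{h_1}\,\omega_1-\Theta,$$

$$Z(0,b)\,\mathrm db=\frac{\omega_1+\omega_2}{h_1},\qquad \partial_1Z(0,b)\,\mathrm db=-\frac{h_2}{h_1^3}\,\omega_2-\frac{\Theta}{h_1^2}.$$

After substitution, the denominator cancels:

$$\kappa(x)=\operatorname{Res}\left\{\frac{h_2}{h_1^2}\,\frac{\omega_1^2-\omega_2^2}{\omega_1+\omega_2}-\frac{\Theta}{h_1}\right\}=\operatorname{Res}\left\{\frac{h_2}{h_1^2}(\omega_1-\omega_2)-\frac{\Theta}{h_1}\right\}=0.$$

Together with Proposition 4.1, this completes the proof of Theorem 2.3.

### 4.4. Irreducible forms of degree at most two

We now prove Theorem 2.6. For the stated $P$, the functions $\tau_n=\sigma_n/\sigma_0$ satisfy (2.1) with the derivations $\delta_1,\delta_2$. So the Laurent property follows from Theorem 2.1.

Conversely, suppose that $P$ has the Laurent property. In this subsection we assume that $P$ is irreducible, of degree $\nu\le2$ and of order $d\ge1$. Write $P=x^\nu F$, where $F$ is an irreducible polynomial in the variables $u_\alpha=\partial^\alpha\log x$, $1\le|\alpha|\le d$.

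For admissible $x$, put $\Omega(x)=\big((\partial^\alpha\log P[x])(0)\big)_\alpha$. Condition (c′) says that the reflection $u\mapsto\Omega(x)-u$ preserves the hypersurface $F=0$. This hypersurface is then preserved by every translation through $\Omega(x)-\Omega(\tilde x)$.

Such a translation multiplies $F$ by a constant, and the terms of top degree show that the constant is $1$. Hence $F$ is invariant under the linear span of these translations. Equivalently, $F$ is a polynomial in the expressions $L\log x$ with $L\in W$, where

$$W=\{L\in\mathbb C[\partial]:\ L1=0,\ \ (L\log P[x])(0)\text{ is the same for all admissible }x\}.$$

In particular $W\ne0$.

Take $0\neq L\in W$, of order $k$ and principal symbol $g$. The derivatives of $x$ of order $d+k$ enter $L\log P[x]$ linearly, with symbol $gS/P$. Thus $S$ vanishes on the hyperplane $x=0$. This forces $\nu=2$ and

$$P=x\,S_0(\partial)x+P_1,$$

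where $S_0\ne0$ is a form of degree $d$ with constant coefficients, and $P_1$ has order less than $d$. Since $P$ is irreducible, $d\geq 2$.

Put $S_1(\xi)=\sum_{|\alpha|=d-1}(\partial P_1/\partial x_\alpha)\xi^\alpha$. On $x=0$, the derivatives of order $d+k-1$ enter $L\log P[x]$ linearly. Their symbol must also vanish, which gives

$$S_0(\xi)\sum_i(\partial_ix)\frac{\partial g}{\partial\xi_i}+S_1(\xi)\,g(\xi)=0\qquad\text{on }x=0.$$

The $\partial_ix$ are independent variables, and $S_0,S_1$ do not depend on $L$. This identity therefore determines every $\partial\log g/\partial\xi_i$, and so determines $g$ up to a constant factor. Thus all nonzero elements of $W$ have proportional principal symbols, and $\dim W=1$.

It follows that $F$ is a polynomial in a single expression $L\log x$. Since $F$ is irreducible, we may rescale $L$ so that $F=L\log x+c$. The polynomial $x^dL\log x$ is not divisible by $x$, while $x^2F$ is a polynomial. Hence $d=2$, and Proposition 4.1 requires $\kappa=0$.

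Write $L=g(\partial)+\ell(\partial)$ with $\ell$ linear. For $x=p\cdot t$ with $g(p)\ne0$, we have

$$w_x=\ell(p)x-g(p),\qquad \kappa=-2\ell(p)^2/g(p).$$

So $\ell=0$. After a linear change of variables, $L=\partial_1^2+\dots+\partial_r^2$. Now take

$$x=\tfrac12(q-1),\qquad q=(t_1+1)^2+t_2^2+\dots+t_r^2.$$

Then $w_x=-1+\frac{r-2}{2}(q-1)$. On functions of $q$, the operator $L$ acts as $4q\,\partial_q^2+2r\,\partial_q$. This gives

$$\kappa=-2(r-1)(r-2).$$

Thus $r\le2$, and $L$ factors as $\delta_1\delta_2$.

### 4.5. Reducible quadratic forms

It remains to exclude reducible $P$. Restrict to series in one generic linear combination $t$ of the $t_i$. Up to a constant factor, $P$ becomes $L_1x\cdot L_2x$, where $L_1,L_2$ are now monic ordinary differential operators of orders $d_1\le d_2$, with $d_2\ge1$.

If $P$ had the Laurent property, then any invertible series $\sigma_0,\sigma_1$ would extend to a solution of (2.5) in power series. Put $\epsilon=2$ if $L_1=L_2$, and $\epsilon=1$ otherwise. Choose a generic series $y$ subject to $(L_2y)(0)=0$. Then $y$ is invertible and $P[y]$ vanishes to order exactly $\epsilon$.

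Let $x$ be a generic series vanishing to order $\epsilon$. Take $\sigma_0=P[y]/x$ and $\sigma_1=y$, so that $\sigma_2=x$. There are three cases.

1. *Suppose $d_1\ge1$ and $d_2\ge\epsilon$.* The value of $L_i\sigma_3$ at $0$ contains $x^{(d_i+d_2)}(0)$ linearly. Its coefficient is the value of $y^{-1}\partial P/\partial x^{(d_2)}$, which is nonzero. Thus $P[\sigma_3](0)\ne0$, contradicting $x\sigma_4=P[\sigma_3]$.

2. *Suppose $d_1=0$ and $d_2\ge2$.* Here $\sigma_3=x\,L_2x/y$ and $\sigma_4=L_2x\,L_2\sigma_3/y$. The values of $L_2\sigma_3$ and $L_2\sigma_4$ at $0$ contain $x^{(2d_2-1)}(0)$ and $x^{(3d_2-1)}(0)$ respectively, linearly and with nonzero coefficients. Thus $\sigma_3\sigma_5=\sigma_4L_2\sigma_4$ is nonzero at $0$, although $\sigma_3(0)=0$.

3. *Otherwise* $P=x^2(x'/x+c)^\epsilon$ for some constant $c$. The functions $v_n=\sigma_n'/\sigma_n+c$ satisfy $v_{n+1}+v_{n-1}=2v_n+\epsilon v_n'/v_n$. We have $v_1=O(t)$ and $v_2=\epsilon/t+a+O(t)$, with $a\ne0$. It follows that
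$$v_3=\frac{\epsilon}{t}+3a+O(t),\qquad v_4=8a+O(t),\qquad v_5=-\frac{\epsilon}{t}+O(1).$$
Hence $\sigma_5$ has a pole.

Each case gives a contradiction, and Theorem 2.6 is proved. ∎

## 5. Conclusion

The determinant formula of [5] for the Toda equation extends to the two-dimensional Toda equation. Within the class of homogeneous differential recurrences (2.5), no further equation admits a formula of that kind. Polynomiality, together with irreducibility, persists for equations of every even order, despite the exponential growth of their degrees. Proposition 4.1 decides the Laurent property for any given operator $L$. It remains open whether, in several variables, every homogeneous $L$ that passes this test is of type (I) or (II) after a linear change of variables.
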